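\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Curvature and Jacobi fields in Zeitlin's model]
{An elementary proof that curvature and Jacobi fields converge in Zeitlin's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zeitlin's model replaces the Euler equations on the sphere by a geodesic flow on $\mathrm{SU}(N)$. Modin and Perrot showed that its sectional curvature, and its Jacobi fields along stationary solutions, converge to those of the fluid. Their argument rests on sharp estimates for Berezin--Toeplitz quantization and on the approximation theory of semigroups.

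We give a short, self-contained proof of both results that uses neither. They follow from one $L^2$ estimate for the matrix commutator, which we obtain by factoring $A^l-B^l$ and averaging over rotations. The curvature estimate holds for stream functions in $H^5$ instead of $H^7$, and the Jacobi fields converge with an explicit first order bound.
\end{abstract}

\maketitle

\section{Introduction}

A small change in the initial state of an ideal fluid affects both the paths of its particles and its velocity field. The first effect is the subject of Lagrangian stability, the second of Eulerian stability. Since Arnold~\cite{Ar} identified fluid motions with geodesics on a group of diffeomorphisms, both have been studied through curvature and Jacobi fields. Misio\l ek~\cite{Mi} deduced growth of Jacobi fields from non-positive curvature, and Preston~\cite{Pr} related the two kinds of stability by writing the Jacobi equation as a pair of first order equations.

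Zeitlin~\cite{Ze1,Ze2}, building on Hoppe's quantization~\cite{Ho}, approximated the two-dimensional Euler equations by geodesic equations on $\mathrm{SU}(N)$. Convergence of solutions is due to Gallagher~\cite{Ga} on the torus and to Modin and Viviani~\cite{MV} on the sphere. Stability was taken up by Modin and Perrot~\cite{MP}. Their two main theorems state that, on the sphere, the sectional curvature converges at the rate $1/N$ for stream functions in $H^7$, and that Jacobi fields along stationary solutions converge in $L^2$.

The analytic input in~\cite{MP} is the correspondence principle for Toeplitz operators of Bordemann, Meinrenken, and Schlichenmaier~\cite{BMS}, in the quantitative form of Charles and Polterovich~\cite{CP}. For the Jacobi fields it is combined with the Lie--Trotter formula and the Hille--Yosida and Trotter--Kato theorems. How much of this is needed? We show that textbook facts about the rotation group and Gr\"onwall's inequality are enough. Both theorems concern only $L^2$ quantities, and in $L^2$ the correspondence principle has a direct proof. By symmetry, it suffices to consider brackets with the harmonics $(x_1+ix_2)^l$. These are quantized, up to normalization, by the powers of one matrix. The Leibniz rule then reduces the problem to multiplication by a single coordinate.

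Several ingredients have precedents. For harmonics of fixed degrees, convergence of the bracket goes back to Hoppe~\cite{Ho}; see also Rios and Straume~\cite{RS}. Alc\^antara and Rios~\cite[App.~B]{AR} treat the analogous question on $\C P^2$ by induction from degree one. The factors $\sqrt{N^2-l^2}$ that appear below are familiar from the $\mathfrak{so}(4)$ theory of the hydrogen atom, initiated by Pauli~\cite{Pa}. Closest in method is the work of Vrabel~\cite[Sec.~3]{Vr}, who compares matrix multiplication and pointwise multiplication by a coordinate through a recurrence for $3j$-symbols, and then telescopes. He thereby treats brackets with a fixed zonal polynomial. Here we need arbitrary functions of finite smoothness, and hence bounds that are polynomial in the degree $l$, also when $l$ is comparable with $N$. The highest weight vectors and the averaging supply these.

Sections~\ref{sec:euler} and~\ref{sec:zeitlin} describe the two models, and Section~\ref{sec:results} states the two theorems. The bracket estimate is proved in Section~\ref{sec:bracket}. We apply it to curvature in Section~\ref{sec:curv} and to Jacobi fields in Section~\ref{sec:jacobi}.

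\section{The Euler equations on the sphere}\label{sec:euler}

Let $x_1,x_2,x_3$ be the coordinate functions on the unit sphere $\Sph$, and let $\{f,g\}=x\cdot(\nabla f\times\nabla g)$ be the Poisson bracket. In terms of the vorticity $\omega$ and the stream function $\psi$, the Euler equations read
\begin{equation}\label{eq:euler}
  \dot\omega=\{\psi,\omega\},\qquad \Delta\psi=\omega .
\end{equation}
Both functions belong to the space $C_0^\infty(\Sph)$ of smooth real functions of mean zero. The operators $D_a=\{x_a,\cdot\}$ generate the rotations. They are skew-adjoint, and $\Delta=\sum_a D_a^2$.

We also use complex functions, with the bracket extended bilinearly. The $L^2$ inner product $\an{\cdot,\cdot}$ is conjugate linear in the first argument, and $\norm{\cdot}$ is its norm. Let $V_l$ be the space of spherical harmonics of degree $l$, let $f_l$ be the component of $f$ in $V_l$, and put
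\[
  \norm{f}_{H^s}^2=\sum_{l\ge0}(l+1)^{2s}\norm{f_l}^2 .
\]
We write $a\lesssim b$ if $a\le cb$ for an absolute constant $c$. The norm $\norm{f}_{H^1}$ is comparable with $\norm{f}+\norm{\nabla f}$, and the embedding $H^5\subset C^1$ gives
\begin{equation}\label{eq:classical}
  \norm{\{f,g\}}\lesssim\norm{f}_{H^5}\norm{g}_{H^1}.
\end{equation}

Besides Schur's lemma, we use three standard facts about the action of $\mathrm{SO}(3)$ (see, e.g.,~\cite{VMK}).
\begin{enumerate}
\item[(R1)] The $V_l$ are irreducible, of dimension $2l+1$. A highest weight vector of $V_l$ is $x_+^l$, where $x_+=x_1+ix_2$.
\item[(R2)] For $l\ge1$, the representation $V_l$ occurs exactly once in $V_1\otimes V_{l-1}$. For $l\ge0$ we have $x_aV_l\subset V_{l-1}\oplus V_{l+1}$, where $V_{-1}=0$.
\item[(R3)] If $u,f\in V_l$ and $\norm{u}=1$, then, with $dR$ the Haar probability measure,
\[
  f=(2l+1)\int\an{Ru,f}\,Ru\,dR,\qquad
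  \norm{f}^2=(2l+1)\int\abs{\an{Ru,f}}^2\,dR .
\]
\end{enumerate}

\section{Zeitlin's model}\label{sec:zeitlin}

\subsection{Quantization}
Let $N\ge2$ and $\hbar_N=2/(N-1)$. The spin matrices $J_1,J_2,J_3$ are the Hermitian generators of the irreducible representation of $\mathrm{SU}(2)$ on $\C^N$. They satisfy $[J_1,J_2]=iJ_3$ and its cyclic permutations, and
\[
  \sum_aJ_a^2=\frac{N^2-1}{4}I,\qquad
  (J_1+iJ_2)e_k=\sqrt{k(N-k)}\,e_{k+1}
\]
in an orthonormal basis $e_1,\dots,e_N$. Put $X_a=\frac2NJ_a$ and $X_+=X_1+iX_2$. With $\norm{\cdot}_\op$ the operator norm, we then have
\begin{equation}\label{eq:X}
  \sum_aX_a^2\le I,\qquad \norm{X_+}_\op\le1,\qquad X_+^N=0 .
\end{equation}

Give $\mathfrak{gl}(N,\C)$ the inner product $\an{F,G}=\frac{4\pi}{N}\operatorname{tr}(F^\dagger G)$, whose norm is again denoted $\norm{\cdot}$. Rotations act on it by conjugation. As a representation it is $V_0\oplus\dots\oplus V_{N-1}$, with highest weight vectors $X_+^l$. Hoppe's quantization~\cite{Ho,HY} is the rotation equivariant linear map
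\[
  q\colon L^2(\Sph,\C)\to\mathfrak{gl}(N,\C)
\]
that vanishes on the harmonics of degree at least $N$ and, for $l<N$, is isometric on $V_l$ and sends $x_+^l$ to a positive multiple of $X_+^l$. It takes the spherical harmonics $\mathcal Y_{lm}$ to the usual matrix harmonics $T^N_{lm}$, and real functions to Hermitian matrices. Its adjoint satisfies $qq^*=\mathrm{id}$ and $q^*q=\pi_N$, the orthogonal projection onto degrees $l<N$. Equivariance, in infinitesimal form, says that
\begin{equation}\label{eq:equiv}
  [X_a,qg]=\frac{2i}{N}\,q\{x_a,g\}.
\end{equation}

The projection and the embedding of Zeitlin's model are $p_N=-iq$ and $\iota_N=iq^*$.\footnote{In~\cite{MP} the projection is written $\mathcal Y_{lm}\mapsto iT^N_{lm}$. The sign depends on the conventions for orientation and for matrix indices. We fix it so that $[p_Nx_1,p_Nx_2]$ is a positive multiple of $p_Nx_3$, as it must be if the commutator is to approximate $\{\cdot,\cdot\}$ and not its negative. The curvature does not depend on this sign.} Thus $p_N$ maps $C_0^\infty(\Sph)$ onto $\mathfrak{su}(N)$, and $\iota_N$ is an isometry with $p_N\iota_N=\mathrm{id}$. Both maps intertwine $\Delta$ with the quantized Laplacian $\Delta_N=p_N\Delta\iota_N$.

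\subsection{The matrix equations}
The Euler--Zeitlin equations on $\mathfrak{su}(N)$ are
\begin{equation}\label{eq:zeitlin}
  \dot W=\frac1{\hbar_N}[P,W],\qquad \Delta_NP=W .
\end{equation}
To compare them with~\eqref{eq:euler}, we transfer the commutator to functions:
\begin{equation}\label{eq:bracketN}
  \{f,g\}_N\coloneqq\frac1{\hbar_N}\iota_N[p_Nf,p_Ng]=\frac1{i\hbar_N}q^*[qf,qg].
\end{equation}
Like the Poisson bracket, this bracket is antisymmetric, has values of mean zero, and vanishes if an argument is constant. It is rotation equivariant, so each $D_a$ is a derivation of it. Finally, the identity $\operatorname{tr}(G[F,G])=0$ gives
\begin{equation}\label{eq:skew}
  \an{g,\{f,g\}_N}=0\qquad\text{for real $f,g$.}
\end{equation}

\section{Stability results}\label{sec:results}

\subsection{Sectional curvature}
For real stream functions $f,g$, set $S=\{\Delta f,g\}+\{\Delta g,f\}$. Arnold's formula~\cite{Ar} for the curvature of the group of area preserving diffeomorphisms, in the form used in~\cite{MP}, is
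\begin{equation}\label{eq:curv}
\begin{aligned}
  C(f,g)={}&-\tfrac14\an{S,\Delta^{-1}S}
   -\tfrac12\an{\{f,g\},\{\Delta f,g\}-\{\Delta g,f\}}\\
  &+\tfrac34\an{\{f,g\},\Delta\{f,g\}}
   +\an{\{\Delta f,f\},\Delta^{-1}\{\Delta g,g\}} .
\end{aligned}
\end{equation}
The curvature $C_N(F,G)$ of $\mathrm{SU}(N)$ with Zeitlin's metric is given by the same formula, with $\Delta_N$ and $[\cdot,\cdot]/\hbar_N$ in place of $\Delta$ and $\{\cdot,\cdot\}$. These quartic expressions are the ones estimated in~\cite{MP}. They equal the sectional curvature when the arguments are orthonormal for the kinetic energy metric.

Our first theorem contains~\cite[Thm.~1]{MP}, which is the same estimate with $H^7$ norms.

\begin{theorem}\label{thm:curv}
There is an absolute constant $c$ such that, for all $N\ge2$ and all real $f,g\in H^5(\Sph)$,
\[
  \abs{C_N(p_Nf,p_Ng)-C(f,g)}\le c\,\hbar_N\norm{f}_{H^5}^2\norm{g}_{H^5}^2 .
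\]
\end{theorem}

\subsection{The reduced Jacobi equations}
Along a solution of~\eqref{eq:euler}, a Jacobi field is described by a Lagrangian perturbation $\upsilon$ and an Eulerian perturbation $\zeta$. Both take values in $C_0^\infty(\Sph)$, and they satisfy
\begin{equation}\label{eq:jacobi}
  \dot\upsilon=\{\psi,\upsilon\}+\Delta^{-1}\zeta,\qquad
  \dot\zeta=\{\psi,\zeta\}-\{\omega,\Delta^{-1}\zeta\}.
\end{equation}
Along a solution of~\eqref{eq:zeitlin}, the corresponding equations for $Y,Z\in\mathfrak{su}(N)$ are
\begin{equation}\label{eq:jacobiN}
  \dot Y=\frac1{\hbar_N}[P,Y]+\Delta_N^{-1}Z,\qquad
  \dot Z=\frac1{\hbar_N}[P,Z]-\frac1{\hbar_N}[W,\Delta_N^{-1}Z].
\end{equation}
Our second theorem is~\cite[Thm.~2]{MP}, together with an explicit form of the rate discussed in the appendix of that paper.

\begin{theorem}\label{thm:jacobi}
Let $\omega\in C_0^\infty(\Sph)$ and $W=p_N\omega$ be stationary solutions of~\eqref{eq:euler} and~\eqref{eq:zeitlin}. Let $(\upsilon,\zeta)$ be a smooth solution of~\eqref{eq:jacobi}, and let $(Y,Z)$ solve~\eqref{eq:jacobiN} with $Y(0)=p_N\upsilon(0)$ and $Z(0)=p_N\zeta(0)$. Then, for $\abs{t}\le T$,
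\[
  \norm{\iota_NY(t)-\upsilon(t)}+\norm{\iota_NZ(t)-\zeta(t)}
  \le\hbar_NM_T\,e^{c(1+\norm{\omega}_{H^5})\abs{t}},
\]
where $c$ is an absolute constant and $M_T=\sup_{\abs{t}\le T}(\norm{\upsilon(t)}_{H^2}+\norm{\zeta(t)}_{H^2})$. In particular, both perturbations converge in $L^2$, uniformly on bounded time intervals.
\end{theorem}

\section{Bracket convergence}\label{sec:bracket}

Both theorems follow from one estimate for the error $E_N(f,g)=\{f,g\}_N-\{f,g\}$.

\begin{theorem}\label{thm:bracket}
For all $N\ge2$, $f\in H^5(\Sph,\C)$, and $g\in H^2(\Sph,\C)$,
\[
  \norm{E_N(f,g)}\lesssim\frac1N\norm{f}_{H^5}\norm{g}_{H^2}.
\]
\end{theorem}

The proof needs two lemmas. For $l\ge0$ put
\[
  \rho_l=\sqrt{\max(1-l^2/N^2,\,0)},\qquad \kappa_l=\rho_0\rho_1\cdots\rho_l .
\]
The $\rho_l$ lie in $[0,1]$ and are non-increasing, and
\begin{equation}\label{eq:rho}
  1-\rho_l\le\frac{l^2}{N^2},\qquad
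  0\le1-\kappa_l\le\sum_{k=1}^l(1-\rho_k)\le\frac{l^3}{N^2}.
\end{equation}
The first lemma describes the quantization of the highest weight vectors.

\begin{lemma}\label{lem:weight}
For all $l\ge0$ we have $X_+^l=\kappa_l\,q(x_+^l)$. If $l\ge1$ and $u=x_+^l/\norm{x_+^l}$, then
\[
  \norm{x_+^l}^{-1}\le\sqrt l\qquad\text{and}\qquad\norm{qu}_\op\le\sqrt l .
\]
\end{lemma}

\begin{proof}
Since $\binom{2l}{l}\le4^l$,
\[
  \norm{x_+^l}^2=2\pi\int_{-1}^1(1-s^2)^l\,ds=4\pi\frac{4^l(l!)^2}{(2l+1)!}\ge\frac{4\pi}{2l+1},
\]
which gives the first inequality. The other two claims are trivial for $l\ge N$, so let $l<N$. The formula for $(J_1+iJ_2)e_k$ and Vandermonde's convolution give
\begin{align*}
  \norm{X_+^l}^2
  &=\frac{4\pi}{N}\,\frac{4^l(l!)^2}{N^{2l}}\sum_{k=1}^N\binom{k+l-1}{l}\binom{N-k}{l}\\
  &=\frac{4\pi}{N}\,\frac{4^l(l!)^2}{N^{2l}}\binom{N+l}{2l+1}
   =\kappa_l^2\,\norm{x_+^l}^2 .
\end{align*}
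By the definition of $q$, this proves the identity. Finally, for an orthonormal basis $(v_m)$ of $V_l$ containing $u$, the matrix $\sum_m(qv_m)^\dagger qv_m$ is rotation invariant and hence scalar. Taking the trace shows that it equals $\frac{2l+1}{4\pi}I$. Therefore $\norm{qu}_\op^2\le\frac{2l+1}{4\pi}\le l$.
\end{proof}

Next, define two operators on $L^2(\Sph,\C)$ by
\[
  Ag=q^*\bigl(X_+(qg)\bigr),\qquad Bg=q^*\bigl((qg)X_+\bigr).
\]
They commute because $qq^*=\mathrm{id}$, and they are contractions by~\eqref{eq:X}. Both are close to multiplication by $x_+$.

\begin{lemma}\label{lem:mult}
For $L\in\{A,B\}$ and $g\in H^1(\Sph,\C)$,
\[
  \norm{Lg-x_+g}\le\frac2N\norm{g}_{H^1}.
\]
\end{lemma}

\begin{proof}
Write $A=A_1+iA_2$, where the operators $A_ag=q^*(X_a(qg))$, $a=1,2,3$, are self-adjoint. For $l\ge1$, consider the two equivariant maps $V_1\otimes V_{l-1}\to V_l$ given by
\[
  x_a\otimes g\mapsto(A_ag)_l\qquad\text{and}\qquad x_a\otimes g\mapsto(x_ag)_l .
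\]
They are proportional by (R2), and we find the ratio by evaluating at $x_+\otimes x_+^{l-1}$. Lemma~\ref{lem:weight} gives $Ax_+^{l-1}=\rho_lx_+^l$, where both sides vanish if $l\ge N$. Hence
\[
  \an{h,A_ag}=\rho_l\an{h,x_ag}\qquad\text{for } g\in V_{l-1},\ h\in V_l .
\]
By self-adjointness, the same holds for $g\in V_l$ and $h\in V_{l-1}$.

Now let $g\in V_l$ with $l\ge0$. Since $x_ag\in V_{l-1}\oplus V_{l+1}$, we obtain
\[
  \an{x_ag,A_ag}=\rho_l\norm{(x_ag)_{l-1}}^2+\rho_{l+1}\norm{(x_ag)_{l+1}}^2
  \ge\rho_{l+1}\norm{x_ag}^2 .
\]
Also $\sum_a\norm{x_ag}^2=\norm{g}^2$, and $\sum_a\norm{A_ag}^2\le\norm{g}^2$ by~\eqref{eq:X}. Expanding the squares and using~\eqref{eq:rho}, we get
\[
  Q(g)\coloneqq\sum_{a=1}^3\norm{A_ag-x_ag}^2
  \le2(1-\rho_{l+1})\norm{g}^2\le\frac{2(l+1)^2}{N^2}\norm{g}^2 .
\]
The bounded operator $\sum_a(A_a-x_a)^2$ commutes with rotations, so it preserves each $V_l$. For general $g$ it follows that $Q(g)=\sum_lQ(g_l)\le2N^{-2}\norm{g}_{H^1}^2$. As $\norm{Ag-x_+g}^2\le2Q(g)$, this proves the claim for $A$. For $B$, repeat the argument with $X_a$ multiplying from the right.
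\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bracket}]
\emph{Step 1: the Leibniz rule.}
Fix $l\ge1$. Let $h=\{x_+,g\}$, so that $\norm{h}_{H^1}\lesssim\norm{g}_{H^2}$, and let $\tilde h=\frac{N-1}{N}\pi_Nh$. Comparing degree by degree, we see that $\norm{\tilde h-h}\le\frac1N\norm{h}_{H^1}$. By Lemma~\ref{lem:weight} and~\eqref{eq:equiv},
\[
  (A^l-B^l)g=q^*[X_+^l,qg]=i\hbar_N\kappa_l\{x_+^l,g\}_N,\qquad
  (A-B)g=i\hbar_N\tilde h .
\]
Factoring $A^l-B^l$ therefore gives
\begin{equation}\label{eq:leibniz}
  \kappa_l\{x_+^l,g\}_N=\sum_{k=0}^{l-1}A^kB^{l-1-k}\tilde h,
  \qquad\text{while}\qquad
  \{x_+^l,g\}=l\,x_+^{l-1}h .
\end{equation}

We compare the two expressions one factor at a time. Since $\abs{x_+}\le1$, the product rule gives $\norm{x_+^rh}_{H^1}\lesssim(r+1)\norm{h}_{H^1}$ for $r\ge0$. For either contraction $L\in\{A,B\}$ and any $v\in L^2$, Lemma~\ref{lem:mult} gives
\[
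  \norm{Lv-x_+^{r+1}h}\le\norm{v-x_+^rh}+\frac2N\norm{x_+^rh}_{H^1}.
\]
Applying this $l-1$ times, starting from $v=\tilde h$, we find
\[
  \norm{A^kB^{l-1-k}\tilde h-x_+^{l-1}h}
  \le\frac1N\norm{h}_{H^1}+\frac2N\sum_{r=0}^{l-2}\norm{x_+^rh}_{H^1}
  \lesssim\frac{l^2}{N}\norm{g}_{H^2}.
\]
The sum in~\eqref{eq:leibniz} has $l$ terms, so
\begin{equation}\label{eq:step1}
  \norm{\kappa_l\{x_+^l,g\}_N-\{x_+^l,g\}}\lesssim\frac{l^3}{N}\norm{g}_{H^2}.
\end{equation}

\emph{Step 2: normalization.}
Let $u=x_+^l/\norm{x_+^l}$. By~\eqref{eq:bracketN} and Lemma~\ref{lem:weight},
\[
  \norm{\{u,g\}_N}\le\frac{2}{\hbar_N}\norm{qu}_\op\norm{g}\le N\sqrt l\,\norm{g}.
\]
Together with~\eqref{eq:rho}, \eqref{eq:step1}, and $\norm{x_+^l}^{-1}\le\sqrt l$, this yields
\begin{equation}\label{eq:step2}
  \norm{E_N(u,g)}
  \le(1-\kappa_l)\norm{\{u,g\}_N}+\norm{\kappa_l\{u,g\}_N-\{u,g\}}
  \lesssim\frac{l^{7/2}}{N}\norm{g}_{H^2}.
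\end{equation}
No relation between $l$ and $N$ has been assumed.

\emph{Step 3: averaging.}
For a rotation $R$ we have $E_N(Ru,g)=RE_N(u,R^{-1}g)$, and $R$ preserves the Sobolev norms. So~\eqref{eq:step2} also holds with $Ru$ in place of $u$. By (R3) and the Cauchy--Schwarz inequality,
\[
  \norm{E_N(f_l,g)}
  \le\sqrt{2l+1}\,\norm{f_l}\,\sup_R\norm{E_N(Ru,g)}
  \lesssim\frac{l^4}{N}\norm{f_l}\norm{g}_{H^2}.
\]
For fixed $N$ and $g$, the map $E_N(\cdot,g)\colon H^5\to L^2$ is continuous by~\eqref{eq:classical} and~\eqref{eq:bracketN}, and it vanishes on constants. We may thus sum over $l\ge1$. The theorem follows, because
\[
  \sum_{l\ge1}l^4\norm{f_l}\le\Bigl(\sum_{l\ge1}l^{-2}\Bigr)^{1/2}\norm{f}_{H^5}.\qedhere
\]
\end{proof}

Combining Theorem~\ref{thm:bracket} with~\eqref{eq:classical}, we also obtain a bound that is uniform in $N$:
\begin{equation}\label{eq:bounded}
  \norm{\{f,g\}}+\norm{\{f,g\}_N}\lesssim\norm{f}_{H^5}\norm{g}_{H^2}.
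\end{equation}

\section{Proof of the curvature estimate}\label{sec:curv}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
Since $\iota_N$ is an isometry, and $\iota_N$ and $p_N$ intertwine the Laplacians, $C_N(p_Nf,p_Ng)$ is the expression~\eqref{eq:curv} with $\{\cdot,\cdot\}_N$ in place of $\{\cdot,\cdot\}$. As in~\cite{MP}, we use the rotation generators to move the derivatives in the third term inside the bracket:
\[
  \an{\{f,g\},\Delta\{f,g\}}=-\sum_a\norm{D_a\{f,g\}}^2
  =-\sum_a\norm{\{f,D_ag\}-\{g,D_af\}}^2 .
\]
The same identity holds for $\{\cdot,\cdot\}_N$. By antisymmetry, $C(f,g)$ is now a fixed finite linear combination of terms
\[
  \an{\{v_1,Dv_2\},K\{v_3,D'v_4\}},
\]
where $(v_1,v_2,v_3,v_4)$ is a permutation of $(f,f,g,g)$, the operators $D,D'$ belong to $\{\mathrm{id},D_1,D_2,D_3,\Delta\}$, and $K\in\{\mathrm{id},\Delta^{-1}\}$. The curvature $C_N(p_Nf,p_Ng)$ is the same combination formed with $\{\cdot,\cdot\}_N$. Corresponding terms differ by
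\[
  \an{E_N(v_1,Dv_2),K\{v_3,D'v_4\}_N}+\an{\{v_1,Dv_2\},KE_N(v_3,D'v_4)}.
\]
Here $K$ is a contraction on functions of mean zero, and $D,D'$ are contractions from $H^5$ to $H^2$. By Theorem~\ref{thm:bracket} and~\eqref{eq:bounded}, the difference has modulus $\lesssim N^{-1}\norm{f}_{H^5}^2\norm{g}_{H^5}^2$. Since $N^{-1}\le\hbar_N$, the proof is complete.
\end{proof}

\begin{remark}
With $\hbar_N=2/(N-1)$ the rate is optimal. Indeed, $qx_a=X_a/\rho_1$, so~\eqref{eq:equiv} gives $\{x_a,x_b\}_N=\sqrt{(N-1)/(N+1)}\,\{x_a,x_b\}$. Consequently
\[
  C(x_1,x_2)=\frac{2\pi}{3},\qquad C_N(p_Nx_1,p_Nx_2)=\frac{N-1}{N+1}\cdot\frac{2\pi}{3}.
\]
\end{remark}

\section{Proof of the convergence of Jacobi fields}\label{sec:jacobi}

\begin{proof}[Proof of Theorem~\ref{thm:jacobi}]
The errors $y=\iota_NY-\upsilon$ and $z=\iota_NZ-\zeta$ are real and have mean zero. Apply $\iota_N$ to~\eqref{eq:jacobiN}, where $P=p_N\psi$, and subtract~\eqref{eq:jacobi}. This gives
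\begin{align*}
  \dot y&=\{\psi,y\}_N+\Delta^{-1}z+E_N(\psi,\upsilon),\\
  \dot z&=\{\psi,z\}_N-\{\omega,\Delta^{-1}z\}_N+E_N(\psi,\zeta)-E_N(\omega,\Delta^{-1}\zeta).
\end{align*}
Put $\varepsilon=(\norm{y}^2+\norm{z}^2)^{1/2}$, $\delta=M_T/N$, and $\Lambda=1+\norm{\omega}_{H^5}$. Pair the first equation with $y$ and the second with $z$. The first term on each right-hand side drops out by~\eqref{eq:skew}. Since $\norm{\Delta^{-1}z}_{H^2}\le2\norm{z}$, the second terms have norm $\lesssim\Lambda\varepsilon$ by~\eqref{eq:bounded}. The remaining terms have norm $\lesssim\Lambda\delta$ by Theorem~\ref{thm:bracket}. Thus, for $\abs{t}\le T$ and an absolute constant $c$,
\[
  \Bigl|\frac{d}{dt}(\varepsilon^2+\delta^2)\Bigr|\le2c\Lambda(\varepsilon^2+\delta^2).
\]
Initially $\varepsilon\le\delta$, because $\norm{\pi_Nv-v}\le\frac1N\norm{v}_{H^1}$. Gr\"onwall's inequality now gives $\varepsilon^2\le2\delta^2e^{2c\Lambda\abs{t}}$. Hence
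\[
  \norm{y}+\norm{z}\le\sqrt2\,\varepsilon\le2\delta e^{c\Lambda\abs{t}}
  \le\hbar_NM_Te^{c\Lambda\abs{t}}.\qedhere
\]
\end{proof}

\begin{remark}
Without the terms $E_N$, the same computation bounds the solution operators of~\eqref{eq:jacobi} and~\eqref{eq:jacobiN} in $L^2$ by $e^{c\Lambda\abs{t}}$, independently of $N$. Smooth data give global smooth solutions of~\eqref{eq:jacobi}, since it is a smooth transport equation perturbed by an operator that is bounded on every $H^k$. By density, the convergence in Theorem~\ref{thm:jacobi} therefore extends, without a rate, to all initial data in $L^2$ of mean zero. It remains uniform on bounded time intervals.
\end{remark}

\end{document}
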